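\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\A}{\mathbb{A}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\is}{\mathrm{is}}
\newcommand{\Ga}{\mathrm{Gal}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmBp}{Theorem B$'$}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Congruence kernel]{On the congruence kernel for large sets of places}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an absolutely almost simple simply connected group over a global field, satisfying the Margulis--Platonov conjecture. We give a short proof of the theorem of Prasad and Rapinchuk on the triviality of the congruence kernel $C^{(S)}(G)$ for sets $S$ that almost contain a generalized arithmetic progression. The same argument proves their criterion for centrality in terms of commuting lifts of the local groups. With one more step, it shows that $C^{(S)}(G)$ is trivial whenever $S$ has positive upper Dirichlet density, with no splitting condition for outer forms.
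\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Let $K$ be a global field with set of places $V^K$, and let $G$ be an absolutely almost simple simply connected $K$-group. We write $\cA$ for the finite set of nonarchimedean places at which $G$ is anisotropic, and put $G_V=\prod_{v\in V}G(K_v)$ for finite $V\subset V^K$. \emph{The letter $S$ always denotes a set of places that contains all archimedean ones, is disjoint from $\cA$, and contains a place at which $G$ is isotropic.} (Without the last condition the group $G(\cO(S))$ of $S$-integral points is finite, and there is nothing to study.)

The subgroups of finite index in $G(\cO(S))$ define a topology on $G(K)$, with completion $\hG$. The congruence subgroups define a coarser one, whose completion is, by strong approximation, the group $G(\A(S))$ of adeles without the components in $S$. This gives an exact sequence
\begin{equation}\tag{C}\label{E:C}
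1\to C^{(S)}(G)\longrightarrow \hG\stackrel{\pi}{\longrightarrow}G(\A(S))\to 1 .
\end{equation}
The profinite group $C^{(S)}(G)$ is the \emph{congruence kernel}. It is trivial exactly when every subgroup of finite index in $G(\cO(S))$ contains a congruence subgroup. Serre's conjecture predicts that this happens for all infinite $S$; see the survey \cite{PR-Sur}.

As in the paper \cite{PR} of Prasad and Rapinchuk, \emph{we assume throughout that $G(K)$ satisfies the Margulis--Platonov conjecture}:

\medskip

\noindent (MP) \ \emph{Every noncentral normal subgroup of $G(K)$ is the preimage of an open normal subgroup of $G_{\cA}$ under the diagonal map.}

\medskip

\noindent Many cases have long been known \cite[3.5]{PR-Sur}. A proof in general is announced in \cite{OAI}, which we do not use. Our purpose is to give simpler proofs of the following two theorems of \cite{PR}, the second being the main one. We keep their original labels.

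\begin{thmA}
Suppose that $\hG$ has subgroups $\cG_v$ $(v\notin S)$ such that $\pi(\cG_v)=G(K_v)$, the groups $\cG_v$ and $\cG_w$ commute elementwise for $v\neq w$, and all the $\cG_v$ together generate a dense subgroup of $\hG$. Then $C^{(S)}(G)$ lies in the center of $\hG$.
\end{thmA}

For a finite Galois extension $F/K$ and a conjugacy class $\cC$ of $\Ga(F/K)$, the \emph{generalized arithmetic progression} $\cP(F/K,\cC)$ consists of the nonarchimedean places of $K$ that are unramified in $F$ and have Frobenius class $\cC$. Let $L$ be the smallest Galois extension of $K$ over which $G$ is an inner form of a split group.

\begin{thmB}
Suppose that $\cP(F/K,\cC)\setminus S$ is finite for some progression such that the elements of $\cC$ act trivially on $F\cap L$. Then $C^{(S)}(G)$ is trivial.
\end{thmB}

Theorem B has been extended several times. One may omit from the progression a set of density zero, by Radhika and Raghunathan \cite{RR} for inner forms of type $\textsf{A}_n$ and by Rapinchuk and Tralle \cite{RT} for all types. Over number fields, Rapinchuk \cite{R} recently showed that it suffices for the places of $S$ that split completely in $L$ to have positive Dirichlet density.

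The task in Theorem B is to prove that $C^{(S)}(G)$ is central, since the computation of the metaplectic kernel \cite{PR-Met} then gives triviality. Like the earlier authors, we use the idea, going back to Raghunathan \cite{Rag} (see also \cite[\S 9]{PR-Met}), that an element of a maximal $K$-torus $T$ commutes with $T(K)$, whose closure in $T(\A(S))$ is large. In \cite{PR}, and again in \cite{R}, this idea is first turned into a statement about centralizers in each finite quotient of $G(\cO(S))$. That statement is carried to the inverse limit, and centrality is then assembled from the individual places by means of \cite[Propositions 2.2 and 2.5]{PR}. Our proof differs in three ways.

\begin{enumerate}
\item We never pass to finite quotients of $G(\cO(S))$. The relation ``$x$ commutes with some lift of $b$'' is \emph{closed} in $\hG\times G(\A(S))$, so it extends by continuity from rational elements $x$ to elements of the congruence kernel. The resulting Theorem \ref{T:Crit}, with Lemma \ref{L:MP}, replaces everything that is used from \cite[\S\S 2--3]{PR}.

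\item We constrain the tori at a \emph{single place, chosen inside $S$ and inside the progression}. This removes the construction of tori with prescribed splitting fields \cite[Lemma 5.5]{PR}, the shrinking of $S$, and the comparison of congruence kernels for different sets of places.

\item Approximation in a torus is deduced from approximation in its splitting field by taking the \emph{norm}. No resolutions of tori or Galois cohomology are needed.
\end{enumerate}

The proof of Theorem B consists of \S\S\ref{S:Prelim}, \ref{S:Crit} and \ref{S:B}, and quotes no result of \cite{PR} or of its successors. Theorem A is proved in \S\ref{S:A}; in contrast to \cite{PR}, the metaplectic kernel plays no part there. The other results of \cite{PR}, on adelic completions and on generators of the congruence kernel, are not considered here.

The last section is not needed for Theorems A and B. In it we show that the same criterion disposes of the condition involving $L$, which appears to be new.

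\begin{thmBp}
If $S$ has positive upper Dirichlet density, then $C^{(S)}(G)$ is trivial. In particular, Theorem {\rm B} holds for every generalized arithmetic progression.
\end{thmBp}

\section{Preliminaries}\label{S:Prelim}

If $S=V^K$, then (MP) says that $G(K)$ has no proper subgroups of finite index, so $\hG=1$. We therefore assume that $S\neq V^K$. Besides the density theorems of Dirichlet and Chebotarev, and the fact that $G$ is quasi-split at almost all places, we use the following standard results.

\medskip

\noindent (F1) \emph{Strong approximation} \cite{Pl}, \cite{Pr}, \cite{Ma}. For every $S$ as in \S\ref{S:Intro}, the group $G(K)$ is dense in $G(\A(S))$.

\smallskip

\noindent (F2) \emph{Local simplicity} \cite{Ti}, \cite{Pl}, \cite{PRag}. For nonarchimedean $v\notin\cA$, every proper normal subgroup of $G(K_v)$ is central. So $G(K_v)$ is perfect and has no proper subgroups of finite index.

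\smallskip

\noindent (F3) Let $R$ be a maximal $K_v$-torus of $G$, and let $Y$ be an open neighborhood of $1$ in $G(K_v)$. Then
$$
\cU(R,Y)=\{gyg^{-1}\mid g\in Y,\ y\in R(K_v)\ \text{regular}\}
$$
is open in $G(K_v)$ and has $1$ in its closure. Indeed, the map $(g,y)\mapsto gyg^{-1}$ has surjective differential wherever $y$ is regular, and the regular elements are dense in $R(K_v)$. We write $\cU(R)$ for $\cU(R,G(K_v))$.

\smallskip

\noindent (F4) \emph{The metaplectic kernel} (\cite{PR-Met}; see \cite[Theorem 3 and the remark after it]{PR-Sur}). If $S$ is infinite, a topological central extension of $G(\A(S))$ by $\mathbb{R}/\mathbb{Z}$ that splits over $G(K)$ has a continuous splitting.

\medskip

By an \emph{$S$-extension} we mean an exact sequence of locally compact groups
$$
1\to C\longrightarrow H\stackrel{\theta}{\longrightarrow}G(\A(S))\to 1,
$$
with $C$ profinite and $\theta$ continuous and open, together with a splitting over $G(K)$ that has dense image. We regard $G(K)$ as a subgroup of $H$. The main example is (\ref{E:C}). The group $H$ is totally disconnected. Since $C$ is compact, $\theta$ is closed and preimages of compact sets are compact.

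Fix an $S$-extension. Write $G(\A(S))=G_{\cA}\times G^{\is}$, where $G^{\is}$ is the closed subgroup generated by the $G(K_v)$ with $v\notin S\cup\cA$, and put $H^{\is}=\theta^{-1}(G^{\is})$. The next lemma is all that we need from (MP). It is immediate when $\cA=\varnothing$, for then $H^{\is}=H$.

\begin{lemma}\label{L:MP}
{\rm (a)} Every continuous homomorphism from $H^{\is}$ to a profinite group is trivial.

{\rm (b)} If $H^{\is}$ centralizes $C$, then $C$ is central in $H$.
\end{lemma}

\begin{proof}
(a) Let $D$ be the intersection of the open normal subgroups of finite index in $H^{\is}$; it is closed and normal in $H$. We must show that $D=H^{\is}$. Each of these subgroups maps onto $G^{\is}$ by (F2). They are stable under finite intersections and the fibers of $\theta$ are compact, so $\theta(D)=G^{\is}$. Thus $H/D$ is a quotient of $\theta^{-1}(G_{\cA})$, hence is profinite, and $D$ is an intersection of open normal subgroups $M$ of finite index in $H$. For such an $M$, (MP) provides an open subgroup $U\subset G_{\cA}$ such that $M$ and $\theta^{-1}(U\times G^{\is})$ have the same intersection with $G(K)$. Both are open subgroups and $G(K)$ is dense, so they are equal. Hence $M\supset H^{\is}$.

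(b) Let $a\in\theta^{-1}(G_{\cA})$. For $y\in H^{\is}$, the commutator $[a,y]=aya^{-1}y^{-1}$ lies in $C$. By the identity
\begin{equation}\label{E:comm}
[a,yz]=[a,y]\cdot y[a,z]y^{-1},
\end{equation}
the map $y\mapsto[a,y]$ is a continuous homomorphism $H^{\is}\to C$ (a device also used in \cite[Lemma 2.6]{PR}). It is trivial by (a). So $a$ centralizes $H^{\is}$, which contains $C$. Finally, $H=\theta^{-1}(G_{\cA})H^{\is}$.
\end{proof}

\begin{lemma}\label{L:Dense}
If $S$ is infinite and $V\subset S$ is a finite set of nonarchimedean places, then $G(K)$ is dense in $H\times G_V$.
\end{lemma}

\begin{proof}
Let $\Omega$ be a compact open subgroup of $H$. By (F1) for $S\setminus V$, the group $G(K)\cap\Omega C$ is dense in $G_V$. Its subgroup $G(K)\cap\Omega$ has finite index, so it is dense in $G_V$ too, by (F2). The same then holds for $G(K)\cap\gamma\Omega$ for any $\gamma\in G(K)$, and the sets $\gamma\Omega$ form a base of the topology of $H$.
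\end{proof}

For completeness we recall how centrality implies triviality (cf.\ \cite[\S 3]{PR-Sur}).

\begin{lemma}\label{L:Triv}
If $S$ is infinite and $C$ is central in $H$, then $C=1$.
\end{lemma}

\begin{proof}
Let $\chi\colon C\to\mathbb{R}/\mathbb{Z}$ be a continuous character, and let $k$ be its order. Applying (F4) to the push-out of the extension along $\chi$, we extend $\chi$ to a continuous character $\tilde\chi$ of $H$. Then $k\tilde\chi$ factors through $G(\A(S))$, and vanishes on $G^{\is}$ by (F2). So $\tilde\chi(H^{\is})$ is finite, hence zero by Lemma \ref{L:MP}(a). Thus $\chi=0$.
\end{proof}

\section{A criterion for centrality}\label{S:Crit}

For a regular semisimple $t\in G(K)$, let $T_t=Z_G(t)^{\circ}$ be the maximal $K$-torus containing it.

\begin{defin}
Let $n\geqslant1$. An element $t\in G(K)$ is \emph{$n$-good} if it is regular semisimple and the closure of $T_t(K)$ in $T_t(\A(S))$ contains $a^n$ for every $a\in T_t(\A(S))$.
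\end{defin}

\begin{thm}\label{T:Crit}
If, for some $n$, the $n$-good elements are dense in $H$, then $C$ is central in $H$.
\end{thm}

\begin{proof}
Consider the set
$$
\Sigma=\{(x,\theta(y))\mid x,y\in H,\ xy=yx\}\subset H\times G(\A(S)).
$$
It is closed, being the image of a closed subset of $H\times H$ in the quotient by the compact subgroup $1\times C$. If $t$ is $n$-good, then $\Sigma$ contains $\{t\}\times T_t(K)$, and therefore
\begin{equation}\label{E:good}
(t,a^n)\in\Sigma\quad\text{for all } a\in T_t(\A(S)).
\end{equation}

Now fix $x\in C$ and $v\notin S\cup\cA$. We claim that $(x,a^n)\in\Sigma$ for every maximal $K_v$-torus $R$ of $G$ and every $a\in R(K_v)$. Let $X$ be an open neighborhood of $x$ in $H$, and $Y$ an open neighborhood of $1$ in $G(K_v)$. The $v$-component $\theta_v\colon H\to G(K_v)$ of $\theta$ is an open map taking $x$ to $1$. By (F3), the open set $X\cap\theta_v^{-1}(\cU(R,Y))$ is therefore nonempty, so it contains an $n$-good element $t$. Over $K_v$ we have $T_t=gRg^{-1}$ for some $g\in Y$, and (\ref{E:good}) gives $(t,ga^ng^{-1})\in\Sigma$. As $X$ and $Y$ shrink, these points tend to $(x,a^n)$, which proves the claim.

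As $R$ and $a$ vary, the elements $a^n$ form an infinite conjugation-invariant subset of $G(K_v)$. By (F2) they generate $G(K_v)$. Hence the closed subgroup $\theta(Z_H(x))$ contains $G(K_v)$ for all $v\notin S\cup\cA$, and so contains $G^{\is}$. In other words,
$$
H^{\is}\subset C\cdot Z_H(x)\quad\text{for every }x\in C.
$$
Thus $H^{\is}$ preserves every conjugacy class of $C$. As in the proof of \cite[Proposition 2.2]{PR}, it therefore normalizes every open normal subgroup $N$ of $C$, and acts continuously on the finite group $C/N$. This action is trivial by Lemma \ref{L:MP}(a). As $N$ is arbitrary, $H^{\is}$ centralizes $C$, and Lemma \ref{L:MP}(b) completes the proof.
\end{proof}

To find good elements it is enough to look at the multiplicative group. For a finite separable extension $E/K$, let $S_E$ be the set of places of $E$ above $S$. Let $\A_E(S)=\A(S)\otimes_KE$ and $\I_E(S)$ be the adeles and the ideles of $E$ without the components in $S_E$, and set
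$$
Q_E=\I_E(S)/\overline{E^{\times}},
$$
where the bar denotes closure. Let $r$ be the order of the automorphism group of the absolute root system of $G$.

\begin{lemma}\label{L:Norm}
Let $t\in G(K)$ be regular semisimple, and let $E$ be the minimal splitting field of $T=T_t$. If $Q_E$ has exponent dividing $k$, then $t$ is $kr$-good.
\end{lemma}

\begin{proof}
Let $a\in T(\A(S))$. Over $E$ the torus $T$ is a power of $\mathbb{G}_m$, so $a^k$ lies in the closure of $T(E)$ in $T(\A_E(S))$. The norm $T(\A_E(S))\to T(\A(S))$, given by the product of the Galois conjugates, is continuous. It takes $T(E)$ into $T(K)$ and $a^k$ to $a^{k[E:K]}$. Since $\Ga(E/K)$ acts faithfully on the roots, $[E:K]$ divides $r$.
\end{proof}

\section{The semi-local case and the proof of Theorem A}\label{S:A}

\begin{prop}\label{P:SL}
If $V^K\setminus S$ is finite, then every $S$-extension is central.
\end{prop}

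\begin{proof}
By weak approximation in the field $E$, every $Q_E$ is trivial. So all regular semisimple elements of $G(K)$ are $r$-good. They are dense in $H$, because for $v\notin S$ the regular semisimple elements form a dense open subset of $G(K_v)$, and $\theta_v$ is continuous and open. Now apply Theorem \ref{T:Crit}.
\end{proof}

Together with Lemma \ref{L:Triv}, this recovers \cite[Theorem 4.3]{PR}. For Theorem A centrality alone suffices. This was observed by Venkataramana \cite[\S 3]{Ve} for isotropic groups over $\mathbb{Q}$, and we follow his argument.

\begin{proof}[Proof of Theorem {\rm A}]
Fix $v\notin S$ and put $V=\cA\cup\{v\}$. Let $M$ be the closed subgroup of $\hG$ generated by the $\cG_w$ with $w\notin S\cup V$. Each $\cG_u$ either lies in $M$ or centralizes it, so $M$ is normal in $\hG$. Since $\pi$ is closed, $\pi(M)=G(\A(S\cup V))$. With $C=C^{(S)}(G)$, we thus have a $(V^K\setminus V)$-extension
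$$
1\to CM/M\longrightarrow\hG/M\longrightarrow G_V\to1,
$$
which is central by Proposition \ref{P:SL}. So for $c\in C$ and $y\in\hG$, the commutator $[c,y]$ lies in $M$, and hence centralizes $\cG_v$. As $v$ was arbitrary, $[c,y]$ is central in $\hG$. By (\ref{E:comm}), the map $y\mapsto[c,y]$ is then a continuous homomorphism $\hG\to C$. It is trivial on $\hG^{\is}$ by Lemma \ref{L:MP}(a), and $C$ is central by Lemma \ref{L:MP}(b).
\end{proof}

\section{Arithmetic progressions and the proof of Theorem B}\label{S:B}

The upper Dirichlet density of a set $B$ of places of a global field $E$ is
$$
\overline{d}_E(B)=\limsup_{s\to1^+}\ \Big(\log\frac1{s-1}\Big)^{-1}\sum_{w\in B}q_w^{-s},
$$
where $q_w$ is the order of the residue field and archimedean places are ignored. The following estimate is known; see \cite[\S 3]{RT} and \cite[\S 4]{R}, and compare \cite{CW}.

\begin{lemma}\label{L:Dir}
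If $\overline{d}_E(S_E)\geqslant1/m$ for an integer $m\geqslant 1$, then $Q_E$ has exponent dividing $m!$.
\end{lemma}

\begin{proof}
The idele class group of $E$ is compact modulo the image of $E_w^{\times}$, for any place $w$. So $Q_E$ is compact, and it is profinite because $S_E$ contains the archimedean places. A continuous character of $Q_E$ is thus an idele class character $\chi$ of some finite order $h$ that is trivial on $E_w^{\times}$ for all $w\in S_E$. By Dirichlet's density theorem (that is, Chebotarev's theorem for the cyclic class field of $\chi$; see \cite[Ch.~VII]{CF}), the places $w$ with $\chi(E_w^{\times})=1$ have density $1/h$. Hence $h\leqslant m$, and $\chi^{m!}=1$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm B}]
An element of $\cC$ extends to an automorphism of $FL$ that is trivial on $L$. By Chebotarev's theorem, infinitely many places of $\cP(F/K,\cC)$ therefore split completely in $L$. At almost all of them $G$ is quasi-split, hence split. So we can choose
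$$
v_0\in S\cap\cP(F/K,\cC)
$$
such that $G$ has a $K_{v_0}$-split maximal torus $R_0$. By (F3) and Lemma \ref{L:Dense}, the set $G(K)\cap\cU(R_0)$ is dense in $\hG$. Put $m=[F:K]$. In view of Theorem \ref{T:Crit} and Lemma \ref{L:Triv}, it is enough to show that every $t$ in this set is $m!\,r$-good.

Let $E$ be the minimal splitting field of $T_t$. Since $T_t$ splits over $K_{v_0}$, the place $v_0$ splits completely in $E$; in particular it is unramified in $EF$. Consider the places of $K$ that have the same Frobenius class in $\Ga(EF/K)$ as $v_0$. Their density is at least $1/[EF:K]$. Like $v_0$, they split completely in $E$ and belong to $\cP(F/K,\cC)$. So almost all of them lie in $S$, and each has $[E:K]$ extensions to $E$ with the same residue field. Consequently
$$
\overline{d}_E(S_E)\geqslant\frac{[E:K]}{[EF:K]}\geqslant\frac1m ,
$$
and $t$ is $m!\,r$-good by Lemmas \ref{L:Dir} and \ref{L:Norm}.
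\end{proof}

\section{Sets of positive upper density: Proof of Theorem B$'$}\label{S:Dens}

The splitting field of a maximal $K$-torus always contains $L$, so it may happen that no place of $S$ splits completely in it. We therefore replace it by the field of definition of a single root. The idea of trying several independent generic tori, and keeping one that suits $S$, is taken from \cite{R}.

Let $P/K$ be a finite separable extension. A maximal $K$-torus of $G$ is \emph{generic over $P$} if the image of $\Ga(K^{\mathrm{sep}}/P)$ in the automorphism group of its root system contains the Weyl group $W$. We produce such tori by the method of \cite{PR-Irr} and \cite[Theorem 3.1]{PR-WC}.

\begin{lemma}\label{L:Gen}
If $S$ is infinite, every nonempty open set $X\subset\hG$ contains a regular semisimple $t\in G(K)$ such that $T_t$ is generic over $P$.
\end{lemma}

\begin{proof}
We may assume that $P/K$ is Galois. The open set $\pi(X)$ contains a nonempty set of the form $X_0\times\prod_{v\notin S\cup V_0}G(\cO_v)$, where $V_0\subset V^K\setminus S$ is finite and $X_0\subset G_{V_0}$. The Weyl groups of the various maximal tori are identified up to inner automorphisms, so their conjugacy classes correspond. Choose distinct nonarchimedean places $v_c\notin V_0$, one for each conjugacy class $c$ of $W$, that split completely in $P$ and at which $G$ is split. Let $V$ be the set of these places.

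For each $c$ there is a maximal $K_{v_c}$-torus $R_c$ of $G$, split by an unramified extension, on whose roots the Frobenius automorphism acts by an element of $c$. Indeed, such a torus exists in the split group over the residue field by Lang's theorem, and it lifts by Hensel's lemma. The points of $X\times G_{V\cap S}$ whose $v_c$-component lies in $\cU(R_c)$ for every $c$ form an open set. It is nonempty because $\cU(R_c)$ meets $G(\cO_{v_c})$. By Lemma \ref{L:Dense}, it contains some $t\in G(K)$.

The torus $T_t$ is $G(K_{v_c})$-conjugate to $R_c$, and $P\subset K_{v_c}$. So the image of $\Ga(K^{\mathrm{sep}}/P)$ meets every conjugacy class of $W$. No proper subgroup of a finite group meets all its conjugacy classes, so this image contains $W$.
\end{proof}

Let $\ell$ be the number of long roots of $G$ (all roots count as long in the simply laced case). They form one orbit under $W$. For a maximal torus $T$, the endomorphism $\lambda\mapsto\sum_{\beta\text{ long}}\langle\beta,\lambda\rangle\beta^{\vee}$ of its cocharacter lattice commutes with $W$ and has trace $2\ell$. As the reflection representation of $W$ is absolutely irreducible, this endomorphism is multiplication by the positive integer $e=2\ell/\dim T$. Thus, identically on $T$,
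\begin{equation}\label{E:roots}
a^e=\prod_{\beta\text{ long}}\beta^{\vee}(\beta(a)).
\end{equation}

\begin{lemma}\label{L:Root}
Suppose that $T=T_t$ is generic over $P$, and let $E$ be the field of definition over $K$ of a long root $\alpha$ of $T$. Then $[E:K]=\ell$, and $E\otimes_KP$ is a field. If $Q_E$ has exponent dividing $k$, then $t$ is $ke$-good.
\end{lemma}

\begin{proof}
The orbit of $\alpha$ under the absolute Galois group of either $K$ or $P$ is the set of all long roots. So $[E:K]=[EP:P]=\ell$, which gives the first assertion. The continuous homomorphism $\psi=N_{E/K}\circ\alpha^{\vee}\colon\I_E(S)\to T(\A(S))$ takes $E^{\times}$ into $T(K)$. For $a\in T(\A(S))$, formula (\ref{E:roots}) reads $a^e=\psi(\alpha(a))$. Hence $a^{ke}=\psi(\alpha(a)^k)$ lies in the closure of $T(K)$.
\end{proof}

\begin{lemma}\label{L:CS}
Let $E_1,\ldots,E_N$ be pairwise linearly disjoint separable extensions of $K$ of degree $\ell$. Then $\overline{d}_{E_i}(S_{E_i})\geqslant\overline{d}_K(S)-\ell/\sqrt N$ for some $i$.
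\end{lemma}

\begin{proof}
For a bounded function $f$ on the nonarchimedean places of $K$, put
$$
\mu_s(f)=\Big(\log\frac1{s-1}\Big)^{-1}\sum_v f(v)q_v^{-s}.
$$
All limits below are taken as $s\to1^+$. For a finite separable $E/K$, let $f_E(v)$ be the number of $K$-embeddings $E\to K_v$, that is, of places $w\mid v$ with $E_w=K_v$. The remaining places of $E$ have density zero, so
$$
\lim\mu_s(f_E)=1\quad\text{and}\quad\limsup\mu_s(\mathbf{1}_Sf_E)=\overline{d}_E(S_E).
$$
Put $g_i=f_{E_i}-1$ and $g=\frac1N\sum_ig_i$. For $i\neq j$ we have $f_{E_i}f_{E_j}=f_{E_iE_j}$, whence $\mu_s(g_ig_j)\to0$. Since $|g_i|\leqslant\ell$, it follows that $\limsup\mu_s(g^2)\leqslant\ell^2/N$. By the Cauchy--Schwarz inequality, $\limsup|\mu_s(\mathbf{1}_Sg)|\leqslant\ell/\sqrt N$. Therefore
\[
\frac1N\sum_i\overline{d}_{E_i}(S_{E_i})\geqslant\limsup\mu_s(\mathbf{1}_S+\mathbf{1}_Sg)\geqslant\overline{d}_K(S)-\frac{\ell}{\sqrt N}.\qedhere
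\]
\end{proof}

\begin{proof}[Proof of Theorem {\rm B}$'$]
Choose an integer $m\geqslant 1$ with $\overline{d}_K(S)\geqslant2/m$, and put $N=(\ell m)^2$. Let $X\subset\hG$ be open and nonempty. By Lemma \ref{L:Gen}, we can pick successively regular semisimple elements $t_1,\ldots,t_N\in G(K)\cap X$ such that $T_{t_i}$ is generic over $KE_1\cdots E_{i-1}$, where $E_j$ is the field of definition of a long root of $T_{t_j}$. By Lemma \ref{L:Root}, the fields $E_i$ have degree $\ell$ and are pairwise linearly disjoint. Lemma \ref{L:CS} gives an index $i$ with $\overline{d}_{E_i}(S_{E_i})\geqslant1/m$, and then $t_i$ is $m!\,e$-good by Lemmas \ref{L:Dir} and \ref{L:Root}. Thus the $m!\,e$-good elements are dense in $\hG$. By Theorem \ref{T:Crit} and Lemma \ref{L:Triv}, the group $C^{(S)}(G)$ is trivial.
\end{proof}

\end{document}
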